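\documentclass[12pt,reqno,a4paper]{article}

\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\mathop{\mathrm{Vol}}\nolimits}
\newcommand{\specess}{\mathop{\mathrm{spec}}\nolimits_{\mathrm{ess}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\bf Robin eigenvalues on sharp infinite cones:\\ a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the cone $\Omega_\eps=\{(x_1,x'): x_1>0,\ x'\in\eps x_1\omega\}$ over a bounded Lipschitz domain $\omega\subset\R^n$, and the Laplacian on $\Omega_\eps$ with the Robin condition $\partial_\nu u=u$. Pankrashkin and Vogel proved that its $j$th eigenvalue equals
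\[
-\frac{N_\omega^2}{(2j+n-2)^2\,\eps^2}+O\Big(\frac1\eps\Big)\ \text{ as }\eps\to0^+,
\qquad N_\omega:=\frac{\vol_{n-1}\partial\omega}{\vol_n\omega}.
\]
We give a short elementary proof, in which each function on the cone is compared with its mean values over the cross-sections. It needs no localization and no perturbation theory. It also improves the remainder to $O(1)$, uniformly in $j$, and this order is optimal for every $\omega$ and every $j$.
\end{abstract}

\section{Introduction}

Fix $n\in\N=\{1,2,\dots\}$ and a bounded connected open set $\omega\subset\R^n$ whose boundary is Lipschitz. To each $\eps>0$ we attach the cone
\[
\Omega_\eps:=\big\{(x_1,x')\in(0,\infty)\times\R^n:\ x'\in\eps x_1\omega\big\}
\]
and the quadratic form
\[
q_\eps(u):=\int_{\Omega_\eps}|\nabla u|^2\dd x-\int_{\partial\Omega_\eps}u^2\dd\sigma,
\qquad u\in H^1(\Omega_\eps).
\]
Here $\sigma$ is the surface measure, and all functions are real-valued. The form is closed and lower semibounded (this will be a by-product of our estimates, see Corollary~\ref{cor-closed}), so it defines a self-adjoint operator $Q_\eps$ in $L^2(\Omega_\eps)$, the Laplacian with the Robin condition $\partial_\nu u=u$. By a dilation, the condition $\partial_\nu u=\alpha u$ with $\alpha>0$ leads to an operator unitarily equivalent to $\alpha^2Q_\eps$, and it needs no separate treatment.

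Robin Laplacians on cones are the model operators for Robin problems with a large parameter on domains with corners~\cite{lp}. The behavior of their eigenvalues for small apertures was found by Khalile and Pankrashkin~\cite{kp} for planar sectors ($n=1$), with a remainder $O(1)$ and even with a complete expansion. For general $n$ and $\omega$, Pankrashkin and Vogel \cite[Theorem~1.1]{pv} showed that, for each fixed $j\in\N$ and all small $\eps$, there are at least $j$ eigenvalues of $Q_\eps$ below the essential spectrum, and that the $j$th of them obeys
\begin{equation}\label{eq-pv}
E_j(Q_\eps)=-\frac{N_\omega^2}{m_j^2\,\eps^2}+O\Big(\frac1\eps\Big)\quad\text{as }\eps\to0^+,
\end{equation}
where
\[
m_j:=2j+n-2,\qquad N_\omega:=\frac{\vol_{n-1}\partial\omega}{\vol_n\omega}.
\]
They also suggested that the remainder might not be optimal. Their proof, the only one known to us for $n\ge2$, is of Born--Oppenheimer type. The cone is truncated by a partition of unity, and functions are projected onto the Robin ground state of each cross-section. The dependence of this state on $x_1$ is controlled by analytic perturbation theory, and a second partition of unity removes the truncation from the resulting one-dimensional operator. The same scheme is used for domains with peaks in~\cite{kov,psv}.

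We prove the following statement, which contains \eqref{eq-pv}.

\begin{theorem}\label{thm1}
There is a constant $C>0$, depending on $\omega$ only, such that $\inf\specess Q_\eps\ge-C$ for all $\eps\in(0,1]$. If $j\in\N$ and $\eps\in(0,1]$ satisfy $m_j\eps<N_\omega/\sqrt C$, then $Q_\eps$ has at least $j$ discrete eigenvalues below its essential spectrum, and
\[
-\frac{N_\omega^2}{m_j^2\,\eps^2}-C\le E_j(Q_\eps)\le-\frac{N_\omega^2}{m_j^2\,\eps^2}.
\]
\end{theorem}

Thus the remainder in \eqref{eq-pv} is $O(1)$. It is never $o(1)$, see Remark~\ref{rem-sharp}.

In place of the Robin ground states of the cross-sections we use the constant functions. The error that this makes in the boundary term is bounded by an inequality (Lemma~\ref{lem-omega}) whose two sides scale in the same way under dilations. It therefore holds with one and the same constant on all cross-sections, however small or large, and the whole cone can be treated at once.

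Several ingredients come from earlier work. Test functions depending on $x_1$ alone were used by Levitin and Parnovski \cite[Section~5]{lp} for the bottom of the Robin spectrum on cones, and in \cite[Section~2]{bdpr} for all min-max values of the magnetic Laplacian on sharp cones. Our upper bound is obtained in the same way. Reduction to functions that are constant on cross-sections is a standard device for Neumann problems on thin domains and horns~\cite{hr,ds}. The coordinates and the limiting Coulomb problem are those of~\cite{pv}, and we solve the latter in the classical basis of Coulomb Sturmian functions~\cite{rot}. Our contribution is the global lower bound for $q_\eps$ that results from Proposition~\ref{prop-av}. The proof uses no result of these papers, only textbook facts which are stated where they are needed.

\section{Preparations for the proof}

\subsection{Min-max principle}\label{ssmm}

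For a lower semibounded self-adjoint operator $T$ in an infinite-dimensional Hilbert space, with closed quadratic form $t$, put
\[
\Lambda_j(T):=\inf_{\substack{S\subset D(t)\\ \dim S=j}}\ \sup_{\substack{u\in S\\u\ne0}}\frac{t(u)}{\|u\|^2},\qquad j\in\N.
\]
By \cite[Section~XIII.1]{rs}, $\Lambda_j(T)\to\inf\specess T$ as $j\to\infty$. Moreover, if $\Lambda_j(T)<\inf\specess T$, then $T$ has at least $j$ eigenvalues below its essential spectrum, counted with multiplicity, and the $j$th one is $E_j(T)=\Lambda_j(T)$.

A subspace of codimension at most $j-1$ meets every $j$-dimensional subspace non-trivially. Hence, if $t(u)\ge\lambda\|u\|^2$ on such a subspace of $D(t)$, then $\Lambda_j(T)\ge\lambda$.

\subsection{A trace inequality on $\omega$}

Let $\tau$ be the surface measure on $\partial\omega$ (the counting measure if $n=1$), and let $\overline v$ denote the mean value of a function $v$ over $\omega$. As $\omega$ is bounded, connected and Lipschitz, there are $c_1,c_2>0$ such that
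\begin{equation}\label{eq-classical}
\|g\|_{L^1(\partial\omega)}\le c_1\big(\|g\|_{L^1(\omega)}+\|\nabla g\|_{L^1(\omega)}\big),
\qquad
\|v-\overline v\|_{L^2(\omega)}\le c_2\|\nabla v\|_{L^2(\omega)}
\end{equation}
for all $g,v\in C^\infty(\overline\omega)$. These are the trace inequality \cite[Section~4.3]{eg} and the Poincar\'e inequality \cite[Theorem~8.11]{ll}.

\begin{lemma}\label{lem-omega}
With $K:=2c_1(1+c_2)$, every $v\in H^1(\omega)$ satisfies
\[
\int_{\partial\omega}\big|v^2-(\overline v)^2\big|\dd\tau\le K\,\|v\|_{L^2(\omega)}\|\nabla v\|_{L^2(\omega)}.
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $H^1(\omega)$, so we may assume $v\in C^\infty(\overline\omega)$. The function $g:=(v+\overline v)(v-\overline v)$ has gradient $2v\nabla v$. Since $\|v+\overline v\|_{L^2}\le2\|v\|_{L^2}$, the Cauchy--Schwarz and Poincar\'e inequalities give
\[
\|g\|_{L^1}\le2c_2\|v\|_{L^2}\|\nabla v\|_{L^2},\qquad
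\|\nabla g\|_{L^1}\le2\|v\|_{L^2}\|\nabla v\|_{L^2}.
\]
Now apply the first inequality in \eqref{eq-classical} to $g$.
\end{proof}

\subsection{The one-dimensional model}

For functions on $(0,\infty)$ write $\|f\|_k^2:=\int_0^\infty f(s)^2s^k\dd s$. Let $\cF$ be the space of locally absolutely continuous $f$ with $\|f\|_n+\|f'\|_n<\infty$; no condition is imposed at $0$. Each $f\in\cF$ lies in $H^1(1,\infty)$ and so vanishes at infinity. Hence $f(s)^2\le2\int_s^\infty|ff'|$, and integration against $s^{n-1}\dd s$ yields
\begin{equation}\label{eq-coulomb}
\|f\|_{n-1}^2\le\frac2n\int_0^\infty|ff'|\,s^n\dd s\le\frac2n\,\|f\|_n\|f'\|_n.
\end{equation}
For $b>0$ we can therefore define the radial Coulomb form
\[
a_b(f):=\|f'\|_n^2-b\,\|f\|_{n-1}^2,\qquad f\in\cF.
\]
The next lemma is a version of the formula for the energy levels of the hydrogen atom. We derive it from two properties of the Laguerre polynomials $L_k:=L_k^{(n-1)}$, $k\ge0$, see \cite[(5.1.1), (5.1.2) and Theorem~5.7.1]{sz}: they form a complete orthogonal system in $L^2\big((0,\infty),z^{n-1}e^{-z}\dd z\big)$, and they solve $zL_k''+(n-z)L_k'+kL_k=0$.

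\begin{lemma}\label{lem-1d}
Let $b>0$ and $j\in\N$. Then
\begin{itemize}
\item[(a)] $a_b(f)\le-(b/m_j)^2\|f\|_n^2$ on a subspace of $\cF$ of dimension $j$,
\item[(b)] $a_b(f)\ge-(b/m_j)^2\|f\|_n^2$ on a subspace of $\cF$ of codimension $j-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\kappa:=b/m_j$. For $k\in\N$ let $\varphi_k\in\cF$ be a multiple of $e^{-\kappa s}L_{k-1}(2\kappa s)$ with $\|\varphi_k\|_{n-1}=1$. These functions form an orthonormal basis of $L^2\big((0,\infty),s^{n-1}\dd s\big)$, and Laguerre's equation becomes
\[
-(s^n\varphi_k')'+\kappa^2s^n\varphi_k=\kappa m_k\,s^{n-1}\varphi_k.
\]
Multiply this by $f\in\cF$ and integrate by parts. By \eqref{eq-coulomb} the function $s^{n-1}\varphi_k'f$ is integrable on $(0,\infty)$, so the boundary term $s^n\varphi_k'f$ tends to zero along suitable sequences $s\to0$ and $s\to\infty$. We obtain $\langle\varphi_k,f\rangle_\kappa=\kappa m_kf_k$, where
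\[
\langle g,f\rangle_\kappa:=\int_0^\infty(g'f'+\kappa^2gf)\,s^n\dd s,
\qquad f_k:=\int_0^\infty\varphi_kf\,s^{n-1}\dd s.
\]
In particular, the functions $\varphi_k/\sqrt{\kappa m_k}$ are orthonormal for $\langle\cdot,\cdot\rangle_\kappa$. Bessel's inequality for this scalar product and Parseval's identity for $\|\cdot\|_{n-1}$ give
\[
a_b(f)+\kappa^2\|f\|_n^2=\langle f,f\rangle_\kappa-\kappa m_j\|f\|_{n-1}^2
\ge\kappa\sum_{k=1}^\infty(m_k-m_j)f_k^2,
\]
with equality if $f$ is a finite linear combination of the $\varphi_k$. So (a) holds on the span of $\varphi_1,\dots,\varphi_j$, and (b) holds on $\{f\in\cF: f_k=0\text{ for all }k<j\}$.
\end{proof}

\subsection{Scheme of the proof}

From now on $\|\cdot\|$ is the norm of $L^2(\Omega_\eps)$, $\nabla'$ is the gradient in $x'$, and $\nu$ is the outer unit normal of $\omega$, defined a.e.\ on $\partial\omega$. For a function $g$ on $\Omega_\eps$ or on $\partial\Omega_\eps$ and for $s>0$ we define its slice $g_s(t):=g(s,\eps st)$, a function on $\omega$ or on $\partial\omega$ respectively. The following routine facts about this change of variables are checked in Appendix~\ref{appa}.

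\begin{lemma}\label{lem-slices}
\textup{(a)} Let $w(t):=\sqrt{1+\eps^2(t\cdot\nu(t))^2}$. For measurable $g\ge0$,
\[
\int_{\Omega_\eps}g\dd x=\int_0^\infty(\eps s)^n\!\int_\omega g_s\dd t\dd s,
\qquad
\int_{\partial\Omega_\eps}g\dd\sigma=\int_0^\infty(\eps s)^{n-1}\!\int_{\partial\omega}g_s\,w\dd\tau\dd s.
\]

\textup{(b)} The boundary of $\Omega_\eps$ is Lipschitz near each of its points other than $0$, so each $u\in H^1(\Omega_\eps)$ has a trace in $L^2_{\mathrm{loc}}(\partial\Omega_\eps\setminus\{0\})$. The function $(s,t)\mapsto u_s(t)$ belongs to $H^1\big((s_0,s_1)\times\omega\big)$ whenever $0<s_0<s_1<\infty$, with
\[
\partial_su_s=(\partial_1u)_s+\eps\,t\cdot(\nabla'u)_s,\qquad\nabla_tu_s=\eps s\,(\nabla'u)_s.
\]
For a.e.\ $s$ one has $u_s\in H^1(\omega)$, and the trace of $u_s$ is the slice of the trace of $u$.
\end{lemma}

Introduce the constants
\[
R:=\sup_{t\in\omega}|t|,\quad\gamma:=1+2R^2\eps^2,\quad\mu:=\eps^n\vol_n\omega,\quad
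\beta:=\frac1{\eps\vol_n\omega}\int_{\partial\omega}w\dd\tau.
\]
Since $1\le w\le\sqrt\gamma$, we have
\begin{equation}\label{eq-beta}
\frac{N_\omega}\eps\le\beta\le\sqrt\gamma\,\frac{N_\omega}\eps.
\end{equation}
If $f\in\cF$, then by Lemma~\ref{lem-slices}(a) the function $F(x):=f(x_1)$ lies in $H^1(\Omega_\eps)$, and
\begin{equation}\label{eq-lift}
\|F\|^2=\mu\|f\|_n^2,\qquad\|\nabla F\|^2=\mu\|f'\|_n^2,\qquad
\int_{\partial\Omega_\eps}F^2\dd\sigma=\mu\beta\|f\|_{n-1}^2.
\end{equation}
Thus $q_\eps(F)=\mu\,a_\beta(f)$, which will give the upper bound. For the lower bound we show in Section~\ref{sec-av} that an arbitrary $u\in H^1(\Omega_\eps)$ can be replaced by such a function at a small cost. Both bounds are then read off from Lemma~\ref{lem-1d} in Section~\ref{sec-end}.

\section{Averaging over the cross-sections}\label{sec-av}

\begin{prop}\label{prop-av}
Let $\eps>0$, $u\in H^1(\Omega_\eps)$ and $f(s):=\overline{u_s}$. Then $f\in\cF$, and
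\begin{align}
\mu\|f\|_n^2&\le\|u\|^2,\label{eq-av0}\\
\mu\|f'\|_n^2&\le\gamma\Big(\|\partial_1u\|^2+\tfrac12\|\nabla'u\|^2\Big),\label{eq-av1}\\
\int_{\partial\Omega_\eps}u^2\dd\sigma&\le\mu\beta\|f\|_{n-1}^2+K\sqrt\gamma\,\|u\|\,\|\nabla'u\|.\label{eq-av2}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem-slices}(b) we have $f\in H^1_{\mathrm{loc}}(0,\infty)$ and $f'(s)=\overline{\partial_su_s}$. The Cauchy--Schwarz inequality, used in $L^2(\omega)$ and then in $\R^{n+1}$, gives for a.e.\ $s$
\begin{align*}
f(s)^2\vol_n\omega&\le\int_\omega u_s^2\dd t,\\
f'(s)^2\vol_n\omega&\le\int_\omega\big|(\partial_1u)_s+\eps\,t\cdot(\nabla'u)_s\big|^2\dd t
\le\gamma\int_\omega\Big(|(\partial_1u)_s|^2+\tfrac12|(\nabla'u)_s|^2\Big)\dd t.
\end{align*}
Integrating against $(\eps s)^n\dd s$ we get \eqref{eq-av0} and \eqref{eq-av1}, and hence $f\in\cF$.

Put $F(x):=f(x_1)$. We apply Lemma~\ref{lem-omega} to each slice $u_s$ and use $w\le\sqrt\gamma$ and $\nabla_tu_s=\eps s(\nabla'u)_s$:
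\begin{align*}
\int_{\partial\Omega_\eps}|u^2-F^2|\dd\sigma
&\le\sqrt\gamma\int_0^\infty(\eps s)^{n-1}\int_{\partial\omega}\big|u_s^2-(\overline{u_s})^2\big|\dd\tau\dd s\\
&\le K\sqrt\gamma\int_0^\infty(\eps s)^n\,\|u_s\|_{L^2(\omega)}\|(\nabla'u)_s\|_{L^2(\omega)}\dd s\\
&\le K\sqrt\gamma\,\|u\|\,\|\nabla'u\|.
\end{align*}
Together with the last identity in \eqref{eq-lift} this proves \eqref{eq-av2}.
\end{proof}

\begin{cor}\label{cor-closed}
For each $\eps>0$ the form $q_\eps$ is finite on $H^1(\Omega_\eps)$, lower semibounded and closed.
\end{cor}

\begin{proof}
By \eqref{eq-coulomb} and \eqref{eq-av0}--\eqref{eq-av2} we have $\int_{\partial\Omega_\eps}u^2\dd\sigma\le M\|u\|\,\|\nabla u\|$ with $M:=\sqrt\gamma\,(2\beta/n+K)$. Hence $\frac12\|\nabla u\|^2-\frac12M^2\|u\|^2\le q_\eps(u)\le\|\nabla u\|^2$, so the form is lower semibounded and its norm is equivalent to the $H^1$-norm.
\end{proof}

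\section{End of proof of Theorem \ref{thm1}}\label{sec-end}

\begin{prop}\label{prop-two}
For all $\eps>0$ and $j\in\N$,
\[
-\frac{\gamma\beta^2}{m_j^2}-\frac{\gamma K^2}2\le\Lambda_j(Q_\eps)\le-\frac{\beta^2}{m_j^2}.
\]
\end{prop}

\begin{proof}
Let $f$ run through the subspace of Lemma~\ref{lem-1d}(a) with $b=\beta$. By \eqref{eq-lift} the functions $F(x)=f(x_1)$ form a $j$-dimensional subspace of $H^1(\Omega_\eps)$ on which $q_\eps(F)\le-(\beta/m_j)^2\|F\|^2$. This is the upper bound.

Now let $u\in H^1(\Omega_\eps)$ and $f(s):=\overline{u_s}$. By \eqref{eq-av1} and \eqref{eq-av2},
\begin{align*}
q_\eps(u)&\ge\frac\mu\gamma\|f'\|_n^2-\mu\beta\|f\|_{n-1}^2+\frac12\|\nabla'u\|^2-K\sqrt\gamma\,\|u\|\,\|\nabla'u\|\\
&\ge\frac\mu\gamma\,a_{\gamma\beta}(f)-\frac{\gamma K^2}2\|u\|^2.
\end{align*}
The map $u\mapsto f$ is linear. So those $u$ for which $f$ lies in the subspace of Lemma~\ref{lem-1d}(b) with $b=\gamma\beta$ form a subspace of codimension at most $j-1$. For such $u$, by \eqref{eq-av0},
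\[
\frac\mu\gamma\,a_{\gamma\beta}(f)\ge-\frac{\gamma\beta^2}{m_j^2}\,\mu\|f\|_n^2\ge-\frac{\gamma\beta^2}{m_j^2}\,\|u\|^2,
\]
and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\eps\in(0,1]$. By \eqref{eq-beta},
\[
\frac{N_\omega^2}{\eps^2}\le\beta^2,\qquad
\gamma\beta^2\le\gamma^2\,\frac{N_\omega^2}{\eps^2}\le\frac{N_\omega^2}{\eps^2}+4R^2(1+R^2)N_\omega^2.
\]
Put $C:=4R^2(1+R^2)N_\omega^2+\frac12(1+2R^2)K^2$. As $m_j\ge1$, Proposition~\ref{prop-two} gives
\[
-\frac{N_\omega^2}{m_j^2\,\eps^2}-C\le\Lambda_j(Q_\eps)\le-\frac{N_\omega^2}{m_j^2\,\eps^2}\qquad\text{for all }j\in\N.
\]
Letting $j\to\infty$ we find $\inf\specess Q_\eps\ge-C$. If $m_j\eps<N_\omega/\sqrt C$, then the upper bound shows that $\Lambda_j(Q_\eps)<-C\le\inf\specess Q_\eps$. By Subsection~\ref{ssmm} the eigenvalue $E_j(Q_\eps)$ then exists and equals $\Lambda_j(Q_\eps)$.
\end{proof}

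\begin{rem}\label{rem-sharp}
The function $w$ is the length of the vector $(1,\eps\,t\cdot\nu)\in\R^2$. By the divergence theorem, the integral of this vector over $\partial\omega$ is $(\vol_{n-1}\partial\omega,\ \eps n\vol_n\omega)$. The triangle inequality therefore gives $\beta^2\ge N_\omega^2\eps^{-2}+n^2$, and Proposition~\ref{prop-two} yields
\[
\Lambda_j(Q_\eps)\le-\frac{N_\omega^2}{m_j^2\,\eps^2}-\frac{n^2}{m_j^2}.
\]
So the remainder $O(1)$ cannot be replaced by $o(1)$ for any $\omega$ or any $j$.
\end{rem}

\appendix

\section{Proof of Lemma \ref{lem-slices}}\label{appa}

The map $X(s,t):=(s,\eps st)$ is a smooth diffeomorphism of $(0,\infty)\times\R^n$ with Jacobian $(\eps s)^n$. It sends $(0,\infty)\times\omega$ onto $\Omega_\eps$ and $(0,\infty)\times\partial\omega$ onto $\partial\Omega_\eps\setminus\{0\}$.

(a) The first formula is the substitution $x=X(s,t)$. For the second, let $e_1,\dots,e_{n-1}$ be an orthonormal basis of the tangent space of $\partial\omega$ at a point $t$ where it exists. The differential of $X$ maps $(0,e_k)$ to $(0,\eps se_k)$ and $(1,0)$ to $(1,\eps t)$. The component of the last vector orthogonal to the others is $\big(1,\eps(t\cdot\nu)\nu\big)$, which has length $w(t)$. So the tangential Jacobian of $X$ is $(\eps s)^{n-1}w(t)$, and the area formula gives the claim.

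(b) In suitably rotated coordinates, $\omega$ is given near a boundary point by $t_n<h(t_1,\dots,t_{n-1})$ with $h$ Lipschitz. Near the corresponding points of $\partial\Omega_\eps\setminus\{0\}$, the cone consists of the $(s,y)$ with
\[
y_n<\eps s\,h\Big(\frac{y_1}{\eps s},\dots,\frac{y_{n-1}}{\eps s}\Big),
\]
and the right-hand side is locally Lipschitz for $s>0$. The assertions on $(s,t)\mapsto u_s(t)=u\big(X(s,t)\big)$ are the chain rule for Sobolev functions, and $u_s\in H^1(\omega)$ for a.e.\ $s$ by Fubini's theorem.

The assertion on traces is local, so after multiplying by a smooth cut-off we may assume that $u$ is supported in a small neighborhood of a point of $\partial\Omega_\eps\setminus\{0\}$. As the boundary is Lipschitz there, we can find $0<s_0<s_1<\infty$ and functions $u^k\in C_c^\infty\big((s_0,s_1)\times\R^n\big)$ which converge to $u$ in $H^1(\Omega_\eps)$ and to the trace $g$ of $u$ in $L^2(\partial\Omega_\eps)$, see \cite[Sections~4.2 and~4.3]{eg}. By (a), along a subsequence we have $u^k_s\to u_s$ in $H^1(\omega)$ and $u^k_s\to g_s$ in $L^2(\partial\omega)$ for a.e.\ $s$. For these $s$ the trace of $u_s$ is $g_s$. \qed

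\end{document}
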